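\documentclass[oneside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\sdab}{\Sigma^d_{\alpha,\beta}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the pointwise rate for density estimation\\ on an unknown submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation at a point of a $\beta$-H\"older density carried by an unknown
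$d$-dimensional submanifold of $\R^D$, with regularity $\alpha$ and reach bounded below.
Berenfeld and Hoffmann proved that a kernel estimator converges at the rate
$n^{-\gamma/(2\gamma+d)}$, where $\gamma=\alpha\wedge\beta$. We give a short proof of their theorem,
in the same model and with constants free of $D$. Once the chart and the density are replaced by
their Taylor polynomials, the mean of a kernel estimator is a smooth function of the bandwidth, down
to bandwidth zero. A single finite difference then removes the bias, and no term of the bias has to be
identified. We also recover adaptation to smoothness and dimension. One integration by parts
improves the exponent $\gamma$ to $\min(\beta,\alpha+1,2\alpha)$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $X_1,\dots,X_n$ be independent points of $\R^D$ with a common density $f$, whose value at a
given point $x$ is to be estimated. If $f$ is a Lebesgue density of H\"older smoothness $\beta$, the
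best rate is $n^{-\beta/(2\beta+D)}$. The upper bound takes a few lines: a kernel with vanishing
moments annihilates the Taylor polynomial of $f$, see \citet[Sec.~1.2]{Tsy09}. When the data lie on
a known submanifold $M$ of dimension $d$, one can replace $D$ by $d$, using spectral methods
\citep{Hen90} or kernels built on the geodesic distance \citep{Pel05}.

When $M$ is unknown, it is natural to apply a kernel to the ambient differences $X_i-x$ and to
normalise it by $h^d$, as \citet{OG09} did for $\beta=2$. The curvature of $M$ then contributes to
the bias, both through the argument of the kernel and through the volume element. Bias bounds of order
at most one are given by \citet{WW20}, and expansions of order two by \citet{CL06} and \citet{BP26}.
For the Gaussian kernel on a fixed smooth manifold, \citet{LL25} compute the expansion to all orders.

The minimax theory for arbitrary smoothness is due to \citet{BH21}. They expand the exponential map,
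the density, the kernel and the volume element. They multiply the four expansions, sort the products
by degree, and cancel the resulting terms one at a time by induction on the order of the kernel. For
the Wasserstein loss, \citet{Div22} also works term by term, with moment conditions on the kernel
and on its derivatives. The purpose of this paper is to show that this bookkeeping can be avoided.

\subsection{Main results}

We prove the main theorem of \citet[Thm.~3.1]{BH21} under its original assumptions
(Theorem~\ref{thm:upper}). The argument is as follows. Let $\varphi=\exp_x-x$ and
$F=f\circ\exp_x$. At bandwidth $t$, the mean of a kernel estimator can be written
\[
m(t)=\int_{\|w\|<2}\Phi\Big(\frac{\varphi(tw)}{t},\ d\varphi(tw),\ F(tw)\Big)\,dw
\]
for one explicit smooth function $\Phi$. Replacing $\varphi$ and $F$ by their Taylor polynomials
changes $m(t)$ by $O(t^{\alpha\wedge\beta})$, because $\Phi$ is Lipschitz. Since $\varphi(0)=0$, the
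three arguments of $\Phi$ are then \emph{polynomials in $t$}. So the new mean is smooth up to $t=0$,
where it equals $f(x)$, and its finite difference of order $\ell$ and step $h$ is $O(h^\ell)$. This
is the whole bias analysis.

The function $\Phi$ is never expanded and there is no induction. We need neither the volume
comparison lemma nor the interpolation inequality for intermediate derivatives of \citet{BH21}: the
equivalence of norms on a space of polynomials does the work of both. The outside inputs are two
standard properties of the reach, which they also use, and Rosenthal's inequality.

Several ingredients are borrowed. The model, the rescaled normal coordinates and the use of
extrapolation in the bandwidth come from \citet{BH21}. Extrapolation of kernel estimators goes back to
\citet{SS77}, and was used on manifolds by \citet{BS17}. The binomial weights are a classical device
of approximation theory, used for kernels by \citet{KLP01} and \citet{GL14}. That $\varphi(tw)/t$
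extends smoothly to $t=0$ is an instance of Hadamard's lemma. Our contribution is the comparison with a
polynomial model whose mean is smooth in the bandwidth, used in place of an expansion.

Three complements follow, none of which is needed for Theorem~\ref{thm:upper}. We recall why the rate
is optimal for $\alpha\ge\beta$ (Theorem~\ref{thm:lower}). We give a short proof of the adaptation
theorem of \citet{BH21} (Theorem~\ref{thm:adapt}). Finally, we extend the range of optimality to
$\beta\le\min(\alpha+1,2\alpha)$ (Proposition~\ref{prp:better}), a partial answer to their question on
the case $\alpha<\beta$. We do not revisit their separate results on curves and on the necessity of a
reach condition.

\subsection{Organisation of the paper}

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the results and constructs
the estimators. Proofs are collected in Appendix~\ref{app}. The proof of Theorem~\ref{thm:upper}
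consists of Section~\ref{sec:ker} and Appendix~\ref{app:ker}.

\section{Manifold-supported probability distributions}\label{sec:model}

\subsection{Geometric notation and H\"older spaces}

We write $B(y,r)$ for an open Euclidean ball and $\zeta_d$ for the volume of the unit ball of $\R^d$.
Let $M\subset\R^D$ be a compact smooth submanifold of dimension $d$ without boundary. We denote by
$d_M$ its geodesic distance, by $\mu_M$ its volume measure, and by $\exp_y$ and $\inj_M(y)$ its
exponential map and injectivity radius at $y$. In a chart $\varphi$, the measure $\mu_M$ has density
$J(d\varphi)$, where
\[
J(A)=\sqrt{\det(A^\top A)},\qquad A\in\R^{D\times d}.
\]
For $s>0$, $k=\lceil s\rceil-1$ and a map $g:M\to\R^N$, we write $\|g\|_{\cH^s}\le R$ when, for each
$y\in M$, the map $g\circ\exp_y$ is $k$ times differentiable on the ball of radius $\inj_M(y)$ of
$T_yM$, and satisfies there
\[
\|d^k(g\circ\exp_y)(v)-d^k(g\circ\exp_y)(v')\|_{\op}\le R\,\|v-v'\|^{s-k}.
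\]
For $s=0$ no condition is imposed.

\subsection{The reach}

The reach of $M$ \citep{Fed59} is the supremum of those $r$ such that every point within distance $r$
of $M$ has a unique nearest point in $M$. We use it only through the following known facts.

\begin{prp}\label{prp:reach}
If $M$ has reach at least $\tau>0$, then for all $x,y\in M$:
\begin{itemize}
\item[(i)] $\inj_M(x)\ge\pi\tau$;
\item[(ii)] $d_M(x,y)\le2\|x-y\|$ whenever $\|x-y\|\le\tau/2$.
\end{itemize}
\end{prp}

Point (i) is due to \citet{AB06}, see \citet[Lem.~A.1]{AL19}. Point (ii) follows from the bound
$d_M(x,y)\le\tau(1-\sqrt{1-2\|x-y\|/\tau})$ of \citet[Prp.~6.3]{NSW08}.

\subsection{The statistical model}

The point $x\in\R^D$ is fixed throughout. The following is the model of \citet{BH21}.

\begin{dfn}
Let $1\le d<D$, $\alpha,\beta\ge0$, $\tau,L,R>0$ and $0\le f_{\min}<f_{\max}$. A probability measure
$P$ on $\R^D$ belongs to $\sdab$ if:
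\begin{itemize}
\item[(i)] its support $M$ is a compact smooth $d$-dimensional submanifold without boundary, which
contains $x$ and has reach at least $\tau$;
\item[(ii)] the inclusion $\iota_M:M\to\R^D$ satisfies $\|\iota_M\|_{\cH^{\alpha+1}}\le L$;
\item[(iii)] $P=f_P\cdot\mu_M$, with $f_{\min}\le f_P\le f_{\max}$ and $\|f_P\|_{\cH^\beta}\le R$.
\end{itemize}
\end{dfn}

Given $p\ge1$, the maximal risk of an estimator $\wh f(x)$ built on an $n$-sample is
\[
\mathcal R_n(\wh f)=\sup_{P\in\sdab}\E_{P^{\otimes n}}\big[|\wh f(x)-f_P(x)|^p\big]^{1/p}.
\]

\section{Density estimation at a fixed point}\label{sec:main}

We set $\gamma=\alpha\wedge\beta$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$, as well as the
threshold in ``$n$ large enough'', depend only on $d,\alpha,\beta,\tau,L,f_{\min},f_{\max},R,p$ and on
the order $\ell$ of the kernel. They do not depend on $P$ or on $D$.

\subsection{Main results}

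\begin{thm}[Upper bound]\label{thm:upper}
For all $1\le d<D$ and $\alpha,\beta\ge0$, there is an estimator $\wh f(x)$, depending only on $d$ and
$\gamma$, such that for $n$ large enough
\[
\mathcal R_n(\wh f)\lesssim n^{-\gamma/(2\gamma+d)}.
\]
\end{thm}

For $\alpha\ge\beta$ this cannot be improved, as the usual two-point argument shows
(Appendix~\ref{app:lower}).

\begin{thm}[Lower bound]\label{thm:lower}
If $L$ and $f_{\max}$ are large enough and $f_{\min}$ is small enough, in terms of $d,\alpha,\tau$, then
\[
\liminf_{n\to\infty}\,n^{\beta/(2\beta+d)}\inf_{\wh f}\mathcal R_n(\wh f)\ge C_*,
\]
where $C_*>0$ depends only on $d,\beta,\tau$ and $R$.
\end{thm}

Knowledge of $\alpha$, $\beta$ and $d$ can be traded for a logarithmic factor.

\begin{thm}[Adaptation]\label{thm:adapt}
Let $\ell\ge1$ be an integer and assume $f_{\min}>0$. There is an estimator
$\wh f^{\,\mathrm{adapt}}(x)$ such that, for all $1\le d<D$, all $\alpha,\beta\in[0,\ell]$ and $n$
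large enough,
\[
\mathcal R_n(\wh f^{\,\mathrm{adapt}})\lesssim\Big(\frac{\log n}{n}\Big)^{\gamma/(2\gamma+d)}.
\]
\end{thm}

As in \citet{BH21}, the adaptive estimator uses $\ell$, $p$ and $f_{\max}$. When $\gamma=0$, both upper
bounds hold for any estimator with values in $[0,f_{\max}]$, for instance $0$. In proving them we
therefore assume $\gamma>0$.

\subsection{Kernel estimation}\label{sec:ker}

For each $d$, fix a smooth function $\kappa:\R\to\R$ that vanishes on $[1,\infty)$ and satisfies
$\int_{\R^d}\kappa(\|w\|^2)\,dw=1$. Put $K(y)=\kappa(\|y\|^2)$ for $y\in\R^D$. For an integer
$\ell\ge1$, define
\begin{equation}\label{eq:est}
K_\ell(y)=\sum_{j=1}^\ell(-1)^{j+1}\binom{\ell}{j}j^{-d}K(y/j),
\qquad
\wh f_h(x)=\frac1{nh^d}\sum_{i=1}^nK_\ell\Big(\frac{X_i-x}{h}\Big).
\end{equation}
If $m(t)=t^{-d}\,\E K((X_1-x)/t)$ denotes the mean obtained with the plain kernel $K$, then
\begin{equation}\label{eq:mean}
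\E\wh f_h(x)=\sum_{j=1}^\ell(-1)^{j+1}\binom{\ell}{j}m(jh).
\end{equation}
All the geometry is in the next lemma.

\begin{lem}\label{lem:key}
There is $t_0\in(0,1]$, depending only on the parameters of the model, such that for every
$P\in\sdab$:
\begin{itemize}
\item[(i)] $2^{-d}\zeta_df_{\min}t^d\le P(B(x,t))\le3^d\zeta_df_{\max}t^d$ for $0<t\le t_0$;
\item[(ii)] there is a smooth function $\wt m$ on $[0,t_0]$ such that, for $0<t\le t_0$,
\[
\wt m(0)=f_P(x),\qquad|\wt m^{(\ell)}(t)|\lesssim1,\qquad|m(t)-\wt m(t)|\lesssim t^\gamma.
\]
\end{itemize}
\end{lem}

\begin{prp}\label{prp:risk}
Let $\ell\ge\gamma$ and $n^{-1/d}\le h\le t_0/\ell$. For every $P\in\sdab$,
\[
|\E\wh f_h(x)-f_P(x)|\lesssim h^\gamma
\qquad\text{and}\qquad
\E\big[|\wh f_h(x)-\E\wh f_h(x)|^p\big]^{1/p}\lesssim(nh^d)^{-1/2}.
\]
\end{prp}

Both are proved in Appendix~\ref{app:ker}. Taking $\ell=\lceil\gamma\rceil$ and
$h=n^{-1/(2\gamma+d)}$ in Proposition~\ref{prp:risk} gives Theorem~\ref{thm:upper}.

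Some remarks: {\bf 1)} The proof of Lemma~\ref{lem:key} applies to any smooth $K$ that is supported in
the unit ball and has integral one over every $d$-dimensional subspace. The constants then depend on
$K$. {\bf 2)} The lemma also covers the recursive kernels of \citet{BH21}. These act on $m$ by the
operations $m\mapsto2m(2^{-1/i}\,\cdot)-m$ for $1\le i<\ell$, whose composition fixes constants and
annihilates $t,\dots,t^{\ell-1}$. Taylor's formula for $\wt m$ thus bounds their bias by
$O(h^\gamma+h^\ell)$.

\subsection{A better exponent when $\alpha<\beta$}\label{sec:better}

The error $m-\wt m$ is smaller than Lemma~\ref{lem:key} states. Indeed, the first variation of the
integral of a radial kernel over a submanifold vanishes at a plane through the centre of the kernel.

\begin{prp}\label{prp:better}
Lemma~\ref{lem:key}, Proposition~\ref{prp:risk} and Theorems~\ref{thm:upper} and~\ref{thm:adapt} remain
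true with $\gamma$ replaced by $\gamma_*=\min(\beta,\alpha+1,2\alpha)$.
\end{prp}

The proof is in Appendix~\ref{app:better}. In the setting of Theorem~\ref{thm:lower}, the minimax rate
is therefore $n^{-\beta/(2\beta+d)}$ whenever $\beta\le\min(\alpha+1,2\alpha)$. We make no claim of
optimality outside this range.

\subsection{Adaptation to smoothness and dimension}\label{sec:adapt}

We read the dimension from the mass of one small ball, in the spirit of \citet{GP83}. (\citet{BH21}
use two balls, following \citet{FSA07}.) Let $n\ge3$, let $r_n=1/\log n$, and let $\wh P_n$ be the
empirical measure. Define $\wh d$ as the element of $\{1,\dots,D-1\}$ nearest to
\[
\log\wh P_n(B(x,r_n))\big/\log r_n .
\]
We take the smaller one in case of a tie, and $\wh d=1$ if the ball contains no observation.

For the bandwidth we apply the method of \citet{Lep90}, in the form of intersecting confidence
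intervals due to \citet{GN97}. For a given $d$, put
\begin{gather*}
V=(3\ell)^d\zeta_df_{\max},\qquad
\sigma(h)=\|K_\ell\|_\infty\Big(\sqrt{2(p+1)V}+p+1\Big)\sqrt{\frac{\log n}{nh^d}},\\
\bbH=\big\{2^{-j}:\ j\in\mathbb N,\ (\log n/n)^{1/d}\le2^{-j}\le r_n\big\},\qquad
I(h)=\big[\wh f_h(x)-2\sigma(h),\ \wh f_h(x)+2\sigma(h)\big].
\end{gather*}
Let $\wh h$ be the largest $h\in\bbH$ for which $\bigcap_{\eta\in\bbH,\,\eta\le h}I(\eta)$ is not empty.
Project the midpoint of this intersection onto $[0,f_{\max}]$, and return $0$ if $\bbH$ is empty. The
estimator $\wh f^{\,\mathrm{adapt}}(x)$ is the output of this rule with $\wh d$ in place of $d$.
Theorem~\ref{thm:adapt} is proved in Appendix~\ref{app:adapt}.

\appendix
\section{Appendix}\label{app}

\subsection{Proofs of Section~\ref{sec:ker}}\label{app:ker}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Identify $T_xM$ with $\R^d$ by an orthonormal basis, and put $\varphi=\exp_x-x$ and
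$F=f_P\circ\exp_x$. Then $\|\varphi(v)\|\le\|v\|$, and $A_0=d\varphi(0)$ is a linear isometry of $\R^d$
into $\R^D$. Let $W=B(0,2)\subset\R^d$ and $0<t\le1\wedge(\tau/2)$. By Proposition~\ref{prp:reach},
$\exp_x$ is a chart on $tW$ whose image contains $M\cap B(x,t)$. Hence, for any bounded Borel function
$g$ that vanishes outside $B(0,1)$,
\begin{equation}\label{eq:cov}
t^{-d}\,\E\,g\Big(\frac{X_1-x}{t}\Big)
=\int_Wg\Big(\frac{\varphi(tw)}{t}\Big)\,J(d\varphi(tw))\,F(tw)\,dw .
\end{equation}

Let $Q$ and $S$ be the Taylor polynomials at $0$ of $\varphi$ and $F$, of degrees $\lceil\alpha\rceil$
and $\lceil\beta\rceil-1$. For $\|v\|\le\tau$, the H\"older conditions give
\begin{equation}\label{eq:taylor}
\|(\varphi-Q)(v)\|\le L\|v\|^{\alpha+1},\quad
\|d(\varphi-Q)(v)\|_{\op}\le L\|v\|^{\alpha},\quad
|(F-S)(v)|\le R\|v\|^\beta .
\end{equation}
On this ball $\|\varphi\|\le\tau$ and $|F|\le f_{\max}$, so $Q$ and $S$ are $O(1)$ there. All norms are
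equivalent on the space of real polynomials of given degree in $d$ variables. Applying this to $S$, and
to $\langle Q,e\rangle$ for unit vectors $e$, shows that the coefficients of $S$ and $Q$ have norm
$O(1)$.

For $w\in W$, consider the triples
\[
z(t,w)=\Big(\frac{\varphi(tw)}{t},\,d\varphi(tw),\,F(tw)\Big),\qquad
q(t,w)=\Big(\frac{Q(tw)}{t},\,dQ(tw),\,S(tw)\Big),
\]
normed by the largest of the Euclidean norm, the operator norm and the absolute value of their
entries. Since $Q(0)=0$, the triple $q$ is a polynomial in $t$ with coefficients $O(1)$, and
$q(0,w)=(A_0w,A_0,f_P(x))$. With \eqref{eq:taylor}, we get
\begin{equation}\label{eq:close}
\|z(t,w)-q(t,w)\|\lesssim t^\gamma,\qquad\|q(t,w)-q(0,w)\|\lesssim t .
\end{equation}
Choose $t_0\le1\wedge(\tau/2)$ so that, for $t\le t_0$, both triples lie in the ball $U_w$ of centre
$q(0,w)$ and radius $1/2$. If $(y,A,s)\in U_w$, the singular values of $A$ lie in $[1/2,3/2]$. In
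particular $2^{-d}\le J(d\varphi(tw))\le(3/2)^d$. Now take for $g$ the indicator of $B(0,1)$ in
\eqref{eq:cov}. As $g(\varphi(tw)/t)=1$ for $\|w\|<1$, this proves (i).

For (ii), put
\[
\Phi(y,A,s)=K(y)\,J(A)\,s,\qquad\wt m(t)=\int_W\Phi(q(t,w))\,dw .
\]
The function $\Phi$ is a fixed smooth function of $s$ and of the quadratic expressions $\|y\|^2$ and
$A^\top A$. On $U_w$ these range in a fixed compact set, on which $A^\top A$ is positive definite. So
the derivatives of $\Phi$ of any given order are $O(1)$ on $U_w$, whatever $D$ is. The three claims
follow:
\begin{itemize}
\item $\wt m(0)=f_P(x)\int_WK(A_0w)\,dw=f_P(x)$, because $J(A_0)=1$.
\item $\wt m$ is smooth on $[0,t_0]$ and $|\wt m^{(\ell)}|\lesssim1$ by the chain rule, because $q$ is
a polynomial in $t$ with coefficients $O(1)$.
\item $m(t)=\int_W\Phi(z(t,w))\,dw$ by \eqref{eq:cov}, so $|m(t)-\wt m(t)|\lesssim t^\gamma$ by
\eqref{eq:close} and the mean value inequality on the convex set $U_w$.\qedhere
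\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:risk}]
Replacing $m$ by $\wt m$ in \eqref{eq:mean} costs $O(h^\gamma)$. Since $f_P(x)=\wt m(0)$, what remains
of the bias is, up to sign, a finite difference:
\[
\Big|\sum_{j=0}^\ell(-1)^j\binom{\ell}{j}\wt m(jh)\Big|
=\Big|\int_{[0,h]^\ell}\wt m^{(\ell)}(s_1+\dots+s_\ell)\,ds\Big|\lesssim h^\ell\le h^\gamma .
\]

For the stochastic term we may assume $p\ge2$. The inequality of \citet{Ros70} states that i.i.d.\
centred variables satisfy $\E|\sum_{i\le n}\xi_i|^p\le C_p\{(n\E\xi_1^2)^{p/2}+n\E|\xi_1|^p\}$. The
variables $Y_i=h^{-d}K_\ell((X_i-x)/h)$ are $O(h^{-d})$ and vanish unless $X_i\in B(x,\ell h)$. Thus
$\E|Y_1|^r\lesssim h^{d(1-r)}$ for $r\in\{2,p\}$, by Lemma~\ref{lem:key}(i). Taking
$\xi_i=Y_i-\E Y_i$ and using $nh^d\ge1$, we obtain
\[
\E|\wh f_h(x)-\E\wh f_h(x)|^p\lesssim(nh^d)^{-p/2}+(nh^d)^{1-p}\le2(nh^d)^{-p/2}.\qedhere
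\]
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

\subsection{Proof of Proposition~\ref{prp:better}}\label{app:better}

If $\gamma=0$ then $\gamma_*=0$, so assume $\gamma>0$. The later arguments use the exponent only
through Lemma~\ref{lem:key}(ii), so it suffices to show that $|m(t)-\wt m(t)|\lesssim t^{\gamma_*}$.
Keep the notation above and fix $t\le t_0$. We have $z-q=(\rho,d\rho,\epsilon)$, where
$\rho(w)=(\varphi-Q)(tw)/t$ and $\epsilon(w)=(F-S)(tw)=O(t^\beta)$. By \eqref{eq:close}, the segment
from $q$ to $z$ stays within $O(t^{\gamma\wedge1})$ of $q(0,w)$. Therefore
\[
\Phi(z)-\Phi(q)=d\Phi(q(0,w))[z-q]+O(t^{\gamma+(\gamma\wedge1)}).
\]
Write $K_0(w)=K(A_0w)=\kappa(\|w\|^2)$. Then $\nabla K(A_0w)=A_0\nabla K_0(w)$, and
$dJ(A_0)[H]=\tr(A_0^\top H)$. The linear term is thus
\[
f_P(x)\big(\langle\nabla K_0,A_0^\top\rho\rangle+K_0\tr(A_0^\top d\rho)\big)+K_0\,\epsilon
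=f_P(x)\dv\big(K_0\,A_0^\top\rho\big)+K_0\,\epsilon .
\]
The divergence has integral zero, because $K_0$ has compact support in $W$. Hence
$|m(t)-\wt m(t)|\lesssim t^\beta+t^{\gamma+(\gamma\wedge1)}$. Both exponents are at least $\gamma_*$,
whether $\gamma=\alpha$ or $\gamma=\beta$.\qed

\subsection{Proof of Theorem~\ref{thm:adapt}}\label{app:adapt}

We use Bernstein's inequality \citep[Thm.~2.10]{BLM13}: if $Y_1,\dots,Y_n$ are i.i.d.\ with
$|Y_1|\le b$ and $\E Y_1^2\le v$, their average is within $\sqrt{2vu/n}+bu/n$ of $\E Y_1$ with
probability at least $1-2e^{-u}$.

Take $u=(p+1)\log n$, with $n$ so large that $\ell r_n\le t_0$, and let $\bbH$, $\sigma$ and $\wh f_h$
correspond to the true dimension. Apply the inequality to $\wh P_n(B(x,r_n))$ with $b=v=1$. Apply it
also to each $\wh f_h(x)$, $h\in\bbH$, with $b=\|K_\ell\|_\infty h^{-d}$ and
$v=\|K_\ell\|_\infty^2Vh^{-d}$, as Lemma~\ref{lem:key}(i) allows. Note that $nh^d\ge\log n$ on $\bbH$ and
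that $|\bbH|+1\le n$. So, on an event of probability at least $1-2n^{-p}$,
\[
|(\wh P_n-P)(B(x,r_n))|\lesssim\sqrt{\log n/n}
\qquad\text{and}\qquad
|\wh f_h(x)-\E\wh f_h(x)|\le\sigma(h)\quad\text{for all }h\in\bbH .
\]
We work on this event, with $n$ large enough.

Since $f_{\min}>0$, Lemma~\ref{lem:key}(i) gives $\wh P_n(B(x,r_n))\asymp r_n^d$. The ratio that
defines $\wh d$ is then $d+O(1/\log\log n)$, so $\wh d=d$.

Let $Ch^\gamma$ be the bias bound of Proposition~\ref{prp:risk}, and let $h^*$ be the largest number of
the form $2^{-j}$ such that $Ch^\gamma\le\sigma(h)$. Then $h^*\asymp(\log n/n)^{1/(2\gamma+d)}$, so
$h^*\in\bbH$ because $\gamma>0$. For every $\eta\le h^*$ in $\bbH$, the bias and the deviation are both
at most $\sigma(\eta)$, whence $f_P(x)\in I(\eta)$. It follows that $\wh h\ge h^*$, and that the selected
midpoint and $f_P(x)$ both lie in $I(h^*)$. Projecting onto $[0,f_{\max}]$ does not increase the error,
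which is therefore at most $4\sigma(h^*)$.

Outside the event the error is at most $f_{\max}$. We conclude that
\[
\mathcal R_n(\wh f^{\,\mathrm{adapt}})\le4\sigma(h^*)+2f_{\max}/n\lesssim(\log n/n)^{\gamma/(2\gamma+d)}.
\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

This is the standard argument \citep[Ch.~2]{Tsy09}, included for completeness. Here constants depend
only on $d,\beta,\tau$ and $R$. Let $M$ be a round $d$-sphere of radius $\tau$ through $x$, let $x'$ be
the antipode of $x$, and let $f_0=1/\vol M$. Assume that $L\ge\|\iota_M\|_{\cH^{\alpha+1}}$,
$f_{\min}\le f_0/2$ and $f_{\max}\ge3f_0/2$. Fix a smooth $G:\R\to[0,1]$ with $G(0)=1$ that vanishes on
$[1,\infty)$. Take $n$ so large that $\delta=n^{-1/(2\beta+d)}\le\tau$, and put
\[
g(y)=G(\|y-x\|^2/\delta^2)-G(\|y-x'\|^2/\delta^2),\qquad f_1=f_0+c\,\delta^\beta g .
\]
Then $|g|\le1$, $g(x)=1$, and $\int g\,d\mu_M=0$ by symmetry. The $j$-th derivative of $g\circ\exp_y$ is
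$O(\delta^{-j})$, uniformly in $y$. For $\beta>0$ and $k=\lceil\beta\rceil-1$, the increments of its
$k$-th derivative are thus at most a constant times
\[
\min\big(\delta^{-k},\ \delta^{-k-1}\|v-v'\|\big)\le\delta^{-\beta}\|v-v'\|^{\beta-k}.
\]
So $P_0=f_0\cdot\mu_M$ and $P_1=f_1\cdot\mu_M$ both belong to $\sdab$ when the constant $c>0$ is small.

Moreover $\chi^2(P_1,P_0)=\int(f_1-f_0)^2f_0^{-1}\,d\mu_M\lesssim c^2\delta^{2\beta+d}=c^2/n$. Decreasing
$c$ if necessary, we get $\chi^2(P_1^{\otimes n},P_0^{\otimes n})\le1$, so the total variation distance
$\mathrm{TV}$ between the two product measures is at most $1/2$. By Le Cam's two-point inequality, every
estimator satisfies
\[
\mathcal R_n(\wh f)\ge\tfrac12|f_1(x)-f_0|\,(1-\mathrm{TV})\ge\tfrac c4\,n^{-\beta/(2\beta+d)}.
\tag*{\qed}
\]

\end{document}
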